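# A Hilbert space proof of the Kolmogorov, Riesz and Zygmund theorems for finite subdiagonal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianantoanina proved that the conjugation operator of a finite maximal subdiagonal algebra is bounded on $L^p$ for $1<p<\infty$, is of weak type $(1,1)$, and maps $L\log L$ into $L^1$. We derive all three statements, with the optimal order of growth in $p$, from one inequality for the Riesz projection. The inequality is proved by expanding a square and applying the Riesz representation theorem. No interpolation theorem, factorization theorem, semigroup or holomorphic functional calculus is used.

## 1. Introduction

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and write $L^p=L^p(M,\tau)$. For a measurable operator $x$, put
$$\lambda_s(x)=\tau\big(\chi_{(s,\infty)}(|x|)\big),\qquad \|x\|_{1,\infty}=\sup_{s>0}s\lambda_s(x).$$
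The space $L^{1,\infty}$ consists of the operators for which this quasi-norm is finite.

Let $A=H^\infty\subset M$ be a finite maximal subdiagonal algebra in the sense of Arveson [1]. Thus $A$ is a weak\*-closed unital subalgebra such that:

* $S=A+A^*$ is weak\*-dense in $M$;
* the trace-preserving conditional expectation $\Phi$ onto $D=A\cap A^*$ is multiplicative on $A$.

Maximality will not be used. Put $A_0=A\cap\ker\Phi$, and let $H^p$ and $H^{1,\infty}$ be the closures of $A$ in $L^p$ and $L^{1,\infty}$. Each $a\in S$ is uniquely of the form $a_1+d+a_2^*$ with $a_1,a_2\in A_0$ and $d\in D$. Its *conjugate* is
$$\tilde a=i(a_2^*-a_1),$$
so that $a+i\tilde a=2a_1+d\in A$.

Apart from the explicit constants, the following is the main result of [10] (Theorems 2, 3 and 4 and Corollary 1 there).

**Theorem A.**

1. *Let $1<p<\infty$ and $1/p+1/q=1$. Conjugation has a unique continuous linear extension $L^p\to L^p$. For all $a\in L^p$, we have $a+i\tilde a\in H^p$ and*
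$$\|\tilde a\|_p\le16\max(p,q)\,\|a\|_p.$$
2. *Conjugation has a unique continuous linear extension $L^1\to L^{1,\infty}$. For all $a\in L^1$, we have $a+i\tilde a\in H^{1,\infty}$ and*
$$\|\tilde a\|_{1,\infty}\le64\|a\|_1,\qquad \|\tilde a\|_r\le64(1-r)^{-1/r}\|a\|_1\quad(0<r<1).$$
3. *For all $a\in L^1$,*
$$\|\tilde a\|_1\le66+128\,\tau(|a|\log^+|a|).$$

### Previous proofs

**The $L^p$ bound.** The case $p=2$ is due to Marsalli [7], and the general case to Randrianantoanina [10, 11] and Marsalli–West [8]. See also the survey [9, §8]. The standard proof treats even exponents algebraically and then uses complex interpolation and duality. Brevig's recent short proof on the circle [2] also goes through even exponents and interpolation. Long [6] has obtained the sharp bound $\csc(\pi/p)$ for the Riesz projection of every finite maximal subdiagonal algebra. His argument is much longer and uses determinants and analytic factorization.

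**The weak type bound.** The proofs in [10, 11] follow Helson [5] and estimate the trace of a Möbius transform of $f=u+i\tilde u$, where $u\ge0$. The operator $f$ can be unbounded even when $u$ is bounded. One must therefore first prove that $(1+\varepsilon f)^{-1}$ belongs to $A$.

For this step, [10] appeals to a factorization theorem. The revised proof [11, Lemmas 2 and 3] uses the growth in $p$ of the $L^p$ bounds, an exponential series, and the semigroup generated by $-\varepsilon f$. As Ueda notes [13, §2], it also uses the nontrivial fact that bounded elements of $H^p$ belong to $A$. The proof then continues with holomorphic functional calculus, three trace comparison lemmas, and a limit $\varepsilon\to0$.

Dodds, Dodds, de Pagter and Sukochev [3] gave a more concise argument for triangular truncation along finitely many projections; see also [12, Proposition 1.4]. In that setting truncation preserves boundedness and the resolvent is automatically triangular, so the difficulty just described does not arise.

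**The $L\log L$ bound.** In [10, 11] this comes from a third argument, a dyadic extrapolation from the $L^p$ bounds.

### What is new

Let $P$ be the orthogonal projection of $L^2$ onto $H^2$. We replace the three arguments by a direct proof of one inequality.

**Theorem B.** *For all $a\in L^2$ and $s>0$,*
$$\tau\big(\min(|Pa|,s)^2\big)\le16\,\tau\big(|a|\min(|a|,s)\big).\tag{1}$$

The weak type bound follows from (1) by Chebyshev's inequality, and the other bounds follow by integrating in $s$.

The contribution is the proof. Up to its constant, (1) can be deduced from the known theorem, and we make no claim of sharp constants.

The main simplification is that we solve the equation $(1+f)g=f$ by duality *inside* $H^2$. A single estimate then gives the existence of $g$, its analyticity, and the bound on its norm. This removes the resolvent lemma, the regularization and the trace comparison lemmas. It also makes the weak type bound independent of the $L^p$ theory.

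The solution $g$ is the Möbius transform of Helson's argument, and that choice is borrowed from [5, 10]. Obtaining a solution from a lower bound for the adjoint is the familiar Lax–Milgram–Lions method. The $2\times2$ matrix device in Section 3 is standard, and the integration in $s$ is in the spirit of Marcinkiewicz.

## 2. Preliminaries

We use only basic noncommutative integration [4, 9]: Hölder's inequality, $L^p$ duality, completeness of $L^{1,\infty}$, and the fact that $\Phi$ extends to a positive contraction on $L^1$ and on $L^2$. We also use that $s\mapsto\lambda_s(x)$ is right continuous and that
$$\lambda_s(x^*)=\lambda_s(x),\qquad \lambda_{s+t}(x+y)\le\lambda_s(x)+\lambda_t(y),\qquad \lambda_s(bxc)\le\lambda_s(x)\tag{2}$$
for contractions $b,c\in M$. Algebraic operations take place in the $*$-algebra of measurable operators. The inner product is $\langle x,y\rangle=\tau(y^*x)$.

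We need three immediate consequences of the definition of $A$.

**(a)** *If $h\in L^1$ and $\tau(hx)=0$ for all $x\in S=A^*+A_0$, then $h=0$.* This is the weak\* density of $S$. By Hahn–Banach, $S$ is therefore dense in $L^p$ for $1\le p<\infty$.

**(b)** *If $h\in H^1$ and $x\in A_0$, then $\tau(hx)=0$.* For $h\in A$ we have $\tau(hx)=\tau(\Phi(h)\Phi(x))=0$, and the general case follows by continuity. Note that $H^1$ contains $H^2$ and all products of two elements of $H^2$, by Hölder's inequality.

**(c)** By (b), $A\perp A_0^*$. Hence $P(a_1+d+a_2^*)=a_1+d$, and for $a\in S$,
$$Pa+(P(a^*))^*=a+\Phi(a),\qquad \tilde a=i(P(a^*))^*-iPa.\tag{3}$$
The first identity extends to $L^2$ by continuity. The second defines the continuous extension of conjugation to $L^2$.

## 3. Proof of Theorem B

**Lemma.** *Let $y\in L^2$ and $f=Py$. Suppose that $f+f^*\ge u$, where $0\le u\in L^2$. Then there is $g\in H^2$ such that $(1+f)g=f$ and*
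$$\tfrac12\,\big\|\min(|f|,1)\big\|_2\le\|g\|_2\le\big\|(1+u)^{-1/2}y\big\|_2.$$

*Proof.* For $x\in A$, put $Tx=x+P(f^*x)\in H^2$. This makes sense because $x$ is bounded. Expanding the square and discarding $\|P(f^*x)\|_2^2$ gives
$$\|Tx\|_2^2\ \ge\ \tau(x^*x)+\tau\big(x^*(f+f^*)x\big)\ \ge\ \|(1+u)^{1/2}x\|_2^2.$$
Put $K=\|(1+u)^{-1/2}y\|_2$. By Cauchy–Schwarz,
$$|\langle x,f\rangle|=|\langle x,y\rangle|\le K\|(1+u)^{1/2}x\|_2\le K\|Tx\|_2.$$
So $Tx\mapsto\langle x,f\rangle$ is a well-defined linear functional of norm at most $K$ on the subspace $T(A)$ of $H^2$. By the Riesz representation theorem, there is $g\in H^2$ with $\|g\|_2\le K$ and
$$\langle x,f\rangle=\langle Tx,g\rangle=\langle(1+f^*)x,g\rangle\qquad(x\in A).$$

This says that $h=(1+f)g-f$ satisfies $\tau(x^*h)=0$ for all $x\in A$. Since $h\in H^1$, it also annihilates $A_0$, by (b). Hence $h=0$, by (a).

Finally, let $b=\max(|f^*|,1)^{-1}$. Then $(bf)(bf)^*=\min(|f^*|,1)^2$, so both $b$ and $bf$ are contractions. Since $|f|$ and $|f^*|$ have the same distribution,
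$$\|\min(|f|,1)\|_2=\|bf\|_2=\|bg+(bf)g\|_2\le2\|g\|_2.\qquad\square$$

*Proof of Theorem B.* Replacing $a$ by $a/s$, we may assume $s=1$.

If $0\le u\in L^2$, then (3) gives $Pu+(Pu)^*=u+\Phi(u)\ge u$. The Lemma with $y=u$ yields
$$\tau\big(\min(|Pu|,1)^2\big)\le4\,\tau\big(u^2(1+u)^{-1}\big).\tag{4}$$

Now let $a\in L^2$ be arbitrary, with polar decomposition $a=v|a|$. The algebra $M_2(A)\subset M_2(M)$ satisfies the same hypotheses as $A$, with $\Phi$ and $P$ acting entrywise. So (4) holds there for the normalized trace, and hence also for $\tau_2=\operatorname{Tr}\otimes\tau$. Put
$$Z=\begin{pmatrix}v|a|^{1/2}&0\\ |a|^{1/2}&0\end{pmatrix},\qquad U=ZZ^*=\begin{pmatrix}|a^*|&a\\ a^*&|a|\end{pmatrix}\ge0.$$
Then $U$ has the same distribution as $Z^*Z=\operatorname{diag}(2|a|,0)$, and $Pa$ is an entry of $PU$. By (2) and (4),
$$\tau\big(\min(|Pa|,1)^2\big)\le\tau_2\big(\min(|PU|,1)^2\big)\le4\,\tau\Big(\frac{4|a|^2}{1+2|a|}\Big)\le16\,\tau\big(|a|\min(|a|,1)\big).\qquad\square$$

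## 4. Proof of Theorem A

**Part 1.** For $1<p<2$ and $t\ge0$,
$$\int_0^\infty\min(t,s)^2s^{p-3}\,ds=\frac{2t^p}{p(2-p)},\qquad \int_0^\infty t\min(t,s)\,s^{p-3}\,ds=\frac{t^p}{(p-1)(2-p)}.$$
Multiply (1) by $s^{p-3}$ and integrate, using the spectral theorem and Tonelli's theorem. The factors $2-p$ cancel, leaving
$$\|Pa\|_p^p\le8q\,\|a\|_p^p\qquad(a\in L^2).$$
In particular, $\|Pa\|_p\le8q\|a\|_p$.

For $p=2$, the projection $P$ is a contraction. For $p>2$, $a\in L^p$ and $x\in M$, the case already proved gives
$$|\langle Pa,x\rangle|=|\langle a,Px\rangle|\le8p\,\|a\|_p\|x\|_q,$$
so $\|Pa\|_p\le8p\|a\|_p$.

By (3), in all cases $\|\tilde a\|_p\le16\max(p,q)\|a\|_p$ for $a\in S$. Since $S$ is dense in $L^p$, conjugation has a unique continuous extension, with the same bound. Since $a+i\tilde a\in A$ for $a\in S$, we get $a+i\tilde a\in H^p$ for every $a\in L^p$.

**Part 2.** For $a\in L^2$, (2) and (3) give $\lambda_{2s}(\tilde a)\le\lambda_s(Pa)+\lambda_s(P(a^*))$. Since $s^2\lambda_s(x)\le\tau(\min(|x|,s)^2)$, inequality (1) yields
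$$\lambda_{2s}(\tilde a)\le\frac{32}{s^2}\,\tau\big(|a|\min(|a|,s)\big)\le\frac{32\|a\|_1}{s}.\tag{5}$$
Thus $\|\tilde a\|_{1,\infty}\le64\|a\|_1$ on $L^2$. As before, density of $S$ gives a unique continuous extension $L^1\to L^{1,\infty}$, and $a+i\tilde a\in H^{1,\infty}$. This extension agrees with those of Part 1, because the inclusions $L^p\subset L^1\subset L^{1,\infty}$ are continuous.

Inequality (5), and with it the constant $64$, persists for $a\in L^1$. To see this, put $a_n=a\chi_{[0,n]}(|a|)$, so that $a_n\to a$ in $L^1$. Apply (5) to $a_n$ in
$$\lambda_{2s+\varepsilon}(\tilde a)\le\lambda_{2s}(\tilde a_n)+\varepsilon^{-1}\|\tilde a-\tilde a_n\|_{1,\infty},$$
and let first $n\to\infty$ and then $\varepsilon\downarrow0$.

For $0<r<1$ and $c=64\|a\|_1$, it follows that
$$\|\tilde a\|_r^r=\int_0^\infty rs^{r-1}\lambda_s(\tilde a)\,ds\le\int_0^\infty rs^{r-1}\min(1,c/s)\,ds=\frac{c^r}{1-r}.$$

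**Part 3.** For $t\ge0$,
$$\int_1^\infty\frac{t\min(t,s)}{s^2}\,ds\le t+t\log^+t\le1+2t\log^+t.$$
Use $\lambda_{2s}(\tilde a)\le1$ for $s\le1$, and (5) for $s>1$. This gives
$$\|\tilde a\|_1=2\int_0^\infty\lambda_{2s}(\tilde a)\,ds\le2+64\big(1+2\tau(|a|\log^+|a|)\big).\qquad\square$$

## 5. The constant for positive operators

The proof of Theorem A is complete. For positive $u\in M$, the papers [10, 11] also give the explicit estimate
$$\lambda_s(u+i\tilde u)\le4\|u\|_1/s.$$
The Lemma recovers this too, for every $0\le u\in L^2$.

By scaling, take $s=1$. Put $f=u+i\tilde u\in H^2$ and $d=\Phi(u)$. Then $f+f^*=2u\ge u$ and $\Phi(f)=d$. The Lemma with $y=f$ gives $g\in H^2$ with $(1+f)g=f$ and $\lambda_1(f)\le4\|g\|_2^2$.

By continuity, $\Phi(fg)=\Phi(f)\Phi(g)$. Hence $\Phi(g)=d(1+d)^{-1}$, so $\tau(g)$ is real and at most $\tau(d)=\|u\|_1$. Also $g=f(1-g)$, so
$$\operatorname{Re}g-g^*g=\operatorname{Re}\big((1-g)^*g\big)=(1-g)^*u(1-g)\ge0.$$
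Therefore $\lambda_1(f)\le4\|g\|_2^2\le4\tau(g)\le4\|u\|_1$. $\square$
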